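# Learning to Persuade Costs $d\log\log T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender repeatedly persuades receivers whose prior over $d$ states she does not know. Li and Lin obtained the regret rate $\Theta(\log T)$ for general games, and $\log\log T$ for a special case with two actions. We determine the minimax regret up to an absolute constant. It is
$$\Theta\Big(\min\Big\{T,\ d\log\frac{\log T}{pD}\Big\}\Big),$$
where $p$ is a lower bound on the prior probabilities and $D$ is the margin by which each action can be made optimal. In particular, every fixed game without weakly dominated actions has doubly logarithmic regret. The rate $\log\log T$ persists when the sender knows neither the state distribution, nor the receiver's belief, nor his utility, and he is a discounting player who manipulates her learning. The method also extends the optimal rate for contextual pricing to contextual principal–agent problems with any number of inducible actions.

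## 1. Introduction

### 1.1 The problem

We use the persuasion model of Kamenica and Gentzkow [1], repeated as in Li and Lin [2]. There are $d\ge2$ states and $n\ge2$ actions. Action $a$ has payoff vectors $u_a,v_a\in[0,1]^d$ for the sender and the receiver. A *signal* is a nonzero vector $x\in[0,1]^d$, listing the probability that it is sent in each state. A *scheme* is a finite family of signals with sum $\mathbf 1$. We write $x\circ y$ for the coordinatewise product.

In each of $T\ge3$ rounds the sender commits to a scheme. A state is drawn from $\mu$, and then a signal $x$ is drawn. The receiver takes an action maximizing $\langle\mu\circ v_a,x\rangle$. The sender sees the signal and the action, but does not know $\mu$. If she knew it, and ties were broken in her favor, she could earn
$$\mathrm{OPT}(\mu)=\max\Big\{\sum_a\langle u_a,q_a\rangle:\ q_a\ge0,\ \sum_aq_a=\mu,\ \langle v_a-v_b,q_a\rangle\ge0\ \ \forall a,b\Big\}$$
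per round. This function is concave and piecewise linear. Her *regret* $\mathrm{Reg}_T$ is $T\cdot\mathrm{OPT}(\mu)$ minus her expected total payoff.

An action is *$D$-inducible* if at some belief it beats every other action by at least $D>0$. As in [2], we assume that $\min_\omega\mu_\omega\ge p$ for a known $p>0$, and that every action is $D$-inducible.

### 1.2 Best previous results

- **Unknown prior.** Li and Lin [2] prove regret $O(\frac dp\log T)$ plus a constant, under an additional gap assumption, and a lower bound $\Omega(\log T)$. For two actions, one of which the sender always prefers, they prove $O(\frac1p\log\log (dT))$. Their $\Omega(\log\log T)$ bound covers only algorithms that use two signals, and they leave the general case open. If every recommendation must be persuasive, the rate is about $\sqrt T$ [7].
- **Unknown utility.** For two actions and a known state distribution, Feng, Tang and Xu [4] prove $O(d2^d\log\log T)$ and $d^6\log^{O(1)}(dT)$. With both prior and utility unknown, Bacchiocchi et al. [5] prove $\tilde O(\sqrt T)$, which is tight in the worst case.
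- **Biased receiver.** Pan et al. [6] prove $O(\log\log T)$ in general games whose only unknown is a scalar bias. When the prior is also unknown, they leave even $O(\log T)$ open.
- **Strategic receiver.** Li and Lin [3] prove $O(\log^2T)$ against a discounting receiver with an unknown subjective prior.
- **Contextual problems.** Contextual pricing in dimension $k$ has regret $O(k\log\log T+k\log k)$ [9], extending [8]. With three or more actions, some possibly not inducible, the regret can be polynomial in $T$ [10].

### 1.3 New results

Let $\mathcal R(T,d,p,D)$ be the minimax regret, taken over the worst game, the best algorithm for that game, and the worst prior.

**Theorem 1.** *For $d\ge3$, $p\le\frac1{3d}$, $D\le\frac16$ and $T\ge3$,*
$$\mathcal R(T,d,p,D)=\Theta\Big(\min\Big\{T,\ d\log\frac{\log T}{pD}\Big\}\Big)$$
*with absolute constants. More precisely:*

**(a)** *For all $d,p,D$ there is an algorithm with*
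$$\mathrm{Reg}_T\le 7d\log_2\log_2T+O\Big(d\log\frac1{pD}\Big).$$
*It does not observe states, and it allows arbitrary tie-breaking. The bound holds even if an adaptive adversary announces a new game with $D$-inducible actions in every round. The benchmark is then $\sum_t\mathrm{OPT}_t(\mu)$.*

**(b)** *The lower bound holds for algorithms that observe the states and use any number of signals.*

**(c)** *For each $d\ge2$ there are a game with $d$ actions and $D=\frac13$, and a full-dimensional set of priors with $\min_\omega\mu_\omega\ge\frac1{3d}$, such that every algorithm has $\limsup_T\mathrm{Reg}_T/\ln\ln T\ge(d-1)/54$ for almost every prior in the set.*

The $\Omega(\log T)$ bound of [2] uses games that change with the horizon, with $D=\Theta(T^{-3/2})$. Theorem 1 identifies it as the term $\log(1/D)$. No fixed game satisfying the assumptions of [2] requires logarithmic regret. Part (c) with $d=2$ answers their question about additional signals.

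The next theorem removes almost all of the sender's knowledge. The receiver now has a subjective prior $\nu$, which may differ from $\mu$. The benchmark $\mathrm{OPT}$ is the best one-round payoff under $\mu$ against a myopic receiver with prior $\nu$. Call an action *$D$-dominated* if at every belief some action beats it by at least $D$. For almost every $v$ there is a $D>0$ such that each action is $D$-inducible or $D$-dominated.

**Theorem 2.** *Suppose that all entries of $\mu$ and $\nu$ are at least $p$, and that each action is $D$-inducible or $D$-dominated. The receiver is either myopic, or long-lived and best-responding to the sender's algorithm with discount factor at most $\beta<1$. The sender knows only $u,p,D,\beta$, and observes the states. Then there is an algorithm such that, for all $T$,*
$$\mathrm{Reg}_T\le28k\log_2\log_2T+C,\qquad k=(n-1)d,$$
*where $C$ depends on the instance but not on $T$. If $v$ is known, one may take $k=d$. If $\mu$ is known, states need not be observed, and $C$ depends only on $n,d,p,D,\beta$.*

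For each fixed instance satisfying these hypotheses, Theorem 2 has four consequences.

- It replaces the $\sqrt T$ of [5] by $\log\log T$.
- It replaces the static-benchmark $\log^2T$ of [3] by $\log\log T$, with a leading coefficient independent of the discount factor.
- It reduces the coefficient $d2^d$ of [4] to $O(d)$. The bounds of [4], unlike ours, need no margin.
- It gives $\log\log T$ for the jointly unknown prior and bias of [6]. A receiver who puts weight $\kappa$ on his posterior and $1-\kappa$ on the prior is a Bayesian with utilities $\kappa v_a+(1-\kappa)\langle\mu,v_a\rangle\mathbf 1$. The margin hypothesis refers to these utilities.

Finally, consider a *contextual principal–agent problem*. In each round an adversary presents a compact convex set $X$, finitely many actions, affine payoffs $u(\cdot,a):X\to[0,1]$, and affine features $\phi(\cdot,a):X\to\mathbb R^k$ with $\|\phi(x,a)-\phi(x,b)\|_2\le1$. The principal chooses $x\in X$ and observes an action maximizing $\langle\theta^*,\phi(x,a)\rangle$. The vector $\theta^*$ is fixed and unknown, with $\|\theta^*\|_2\le1$.

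**Theorem 3.** *Suppose that in each round the principal is given, for each action $a$, a point $h_a\in X$ at which $a$ beats every other action by at least $\gamma$. Then her regret against the sum of the per-round optima is at most $7k\log_2\log_2T+O(k\log(2k/\gamma))$.*

Contextual pricing is the case of two actions, where the points $h_a$ are a very low and a very high price.

### 1.4 Method

We start from an optimistic scheme. We move each signal toward one that makes its recommendation strictly optimal, just far enough that disobedience would be very informative.

Several ingredients come from earlier work. Asymmetric search is due to [8], and volumes of enlarged hypothesis sets at several scales are due to [9]. Moving toward an inducing belief is the robustification of [2, 7]. Delayed feedback against discounting agents is used in [3, 11], and Drutsa [12] obtained $\log\log T$ for pricing against a strategic buyer.

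An unknown prior adds a difficulty absent from pricing: it determines the sender's objective as well as the constraints. We use the concavity of $\mathrm{OPT}$ to find one plan that is optimistic for all remaining priors simultaneously. A reweighting of hypotheses, related in spirit to [13], then makes the dependence on $p$ and $D$ logarithmic. The lower bounds count the information carried by disobedience.

## 2. The subsidy rule

### 2.1 An abstract game

Fix a norm on $\mathbb R^k$ with unit ball $B$, an unknown $\theta^*\in B$, and $\gamma\in(0,1]$. Put
$$\alpha=\frac{\gamma}{8k},\qquad\Lambda=\ln\frac1\alpha .$$
Choose a *cap* $\varepsilon_0\in[\alpha,1]$, and define
$$\eta_0=\tfrac12,\qquad \eta_j=\alpha^{2^{j-1}},\quad\varepsilon_j=\eta_j^2\quad(j\ge1),\qquad\delta_j=\alpha\eta_j\varepsilon_{j+1}\quad(j\ge0).$$
The $\delta_j$ decrease, and $\gamma\varepsilon_{j+1}\ge2\delta_j$. The learner keeps convex sets $K_0,K_1,\dots$, all initially $2B$. Let $K=\bigcap_jK_j$.

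A *proposal* is a finite family of pairs $(c_b,g_b)$ of linear functionals of dual norm at most 1. It must have a *witness*, that is, a point $\hat\theta\in K$ with
$$c_b(\hat\theta)\ge0\quad\text{and}\quad g_b(\hat\theta)\ge\gamma\qquad\text{for all }b.$$
For a *subsidy* $s\in[0,1]$, write $c_b^s=(1-s)c_b+sg_b$.

In a round of *depth* $J\ge1$, the learner receives a proposal and chooses $s$. One of two responses follows.

- **Acceptance** guarantees $c_b^s(\theta^*)\ge-\delta_J/2$ for all $b$. For each $j\le J$, the learner intersects $K_j$ with all the halfspaces $\{c_b^s\ge-\delta_j\}$.
- **Rejection** names some $b$ with $c_b^s(\theta^*)\le\delta_J/2$. For each $j\le J$, the learner intersects $K_j$ with $\{c_b^s\le\delta_j\}$.

**The rule.** Let
$$R_j(s)=\max_b\frac{\operatorname{vol}\{\theta\in K_j:c_b^s(\theta)\le\delta_j\}}{\operatorname{vol}K_j}.$$
This is continuous in $s$, because $\{c_b^s=\delta_j\}$ has measure zero. Find the least $j\le J$ such that $R_j(s)\ge\eta_j$ for some $s\in[\varepsilon_{j+1},\varepsilon_j]$, and return the largest such $s$. If there is no such $j$, return the *floor* $s=\varepsilon_{J+1}$.

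A round is *idle* if the floor was returned and accepted. It is *capped* if $s=\varepsilon_0$ and the response was a rejection. Every other round is *productive*.

**Lemma 1.** *Suppose that all rounds have depth at most $J$. Then:*

1. *$K_j\supseteq\theta^*+\frac{\delta_j}2B$ at all times.*
2. *At most $6k\Lambda+7kJ$ productive rounds are rejections.*
3. *The subsidies of the productive rounds sum to at most $35k\Lambda\varepsilon_0$.*
4. *There are $O(k\eta_J^{-1}\ln(1/\eta_J))$ productive rounds.*

*Proof.* Every inequality imposed on $K_j$ holds at $\theta^*$ with slack at least $\delta_j/2$. This proves part 1. Hence $\ln\operatorname{vol}K_j$ falls in total by at most
$$k\ln\frac4{\delta_j}\le\begin{cases}4k\Lambda,&j=0,\\7k\ln(1/\eta_j),&j\ge1.\end{cases}\tag{1}$$
Here we used $\delta_0=\alpha^3/2$ and $\delta_j\ge\eta_j^6$ for $j\ge1$.

*Productive rejections.* There is a level $i$ with $s\le\varepsilon_i$ and $R_i(s)\le\eta_i$:

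- If the floor was returned, take $i$ to be the depth of the round.
- If the rule stopped at level $j$ with $s<\varepsilon_j$, then $R_j(s)=\eta_j$ by continuity and maximality of $s$. Take $i=j$.
- If it stopped at $s=\varepsilon_j$, then $j\ge1$ because the round is not capped. By minimality of $j$, we can take $i=j-1$.

The update multiplies $\operatorname{vol}K_i$ by at most $\eta_i$. By (1), this happens at most $6k\Lambda$ times for $i=0$ and at most $7k$ times for each $i\ge1$. This proves part 2.

*Productive acceptances.* Suppose the rule stopped at level $j$, and let $c=c_b^s$ attain $R_j(s)$. The witness lies in $K_j$ and satisfies $c(\hat\theta)\ge\gamma\varepsilon_{j+1}\ge2\delta_j$. Let $\psi$ be the density of $c(\theta)$ for $\theta$ uniform in $K_j$. For $z\le\delta_j$, the cone with apex $\hat\theta$ over the section $K_j\cap\{c=z\}$ lies in $K_j$. Therefore $\psi(z)(c(\hat\theta)-z)/k\le1$, and
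$$\Pr(|c(\theta)|\le\delta_j)\le2\delta_j\cdot\frac{2k}{\gamma\varepsilon_{j+1}}=\frac{\eta_j}2 .$$
Since $\Pr(c(\theta)\le\delta_j)\ge\eta_j$, the update removes at least a fraction $\eta_j/2$ of $K_j$.

Thus every productive round, of either kind, removes at least a fraction $\eta_j/2$ of some $K_j$ with $s\le\varepsilon_j$. By (1), this happens at most $16k\Lambda$ times for $j=0$ and at most $14k\eta_j^{-1}\ln(1/\eta_j)$ times for $j\ge1$. Summing gives part 4. The subsidies total at most
$$16k\Lambda\varepsilon_0+14k\sum_{j\ge1}\eta_j\ln\frac1{\eta_j}\le16k\Lambda\varepsilon_0+14k\cdot\tfrac43\alpha\Lambda\le35k\Lambda\varepsilon_0.\qquad\blacksquare$$

When $T$ is known we use the depth $J=\lceil\log_2\log_2T\rceil$. Then
$$T\varepsilon_{J+1}=T\alpha^{2^{J+1}}\le\alpha.\tag{2}$$

### 2.2 Proof of Theorem 3

Use the Euclidean norm and the cap $\varepsilon_0=1$. To a pair $(x,a)$ associate the functionals
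$$c_b=\phi(x,a)-\phi(x,b),\qquad g_b=\phi(h_a,a)-\phi(h_a,b)\qquad(b\ne a).$$
Among the pairs that have a witness, choose one maximizing $u(x,a)$. The true optimum has witness $\theta^*$, so $u(x,a)$ is at least the optimal payoff.

Play $(1-s)x+sh_a$, with $s$ given by the rule. Action $a$ is an acceptance and costs regret at most $s$. Any other action is a rejection and costs at most 1. No round is capped, because the agent takes $a$ at $h_a$. Lemma 1 and (2) bound the regret by $7kJ+41k\Lambda+1$. ∎

### 2.3 Subsidizing a signaling scheme

A *direction* is a vector $x\ge0$ with $\|x\|_\infty=1$. A *plan* is a finite, possibly empty, list of weights $\lambda_i>0$, directions $x_i$ and recommended actions $a_i$, with $\sum_i\lambda_ix_i\le\mathbf 1$. Its *payoff vector* is $r=\sum_i\lambda_ix_i\circ u_{a_i}$. Note that $\lambda_i\le1$ and $\sum_i\lambda_i\le d$.

Given directions $h_i$, called *anchors*, and subsidies $s_i$, put
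$$\sigma=\sum_i\lambda_is_i,\qquad y_i=\frac{\lambda_i}{1+\sigma}\big((1-s_i)x_i+s_ih_i\big).$$
Then $\sum_iy_i\le\mathbf 1$. The *subsidized scheme* consists of the $y_i$ and the leftover signal $\mathbf 1-\sum_iy_i$. Responses to the leftover signal are ignored. Let $S$ be the subsidy of the realized signal, with $S=0$ for the leftover.

**Lemma 2.** *If all entries of $\mu$ are at least $p$, then*
$$\sum_iy_i\circ u_{a_i}\ge r-\frac{2\sigma}{1+\sigma}\mathbf 1,\qquad\langle\mu,y_i\rangle\ge\frac{p\lambda_i}{1+\sigma},\qquad\frac\sigma{1+\sigma}\le\frac{\mathbb ES}p .$$

*Proof.* The first sum is at least $(r-\sigma\mathbf 1)/(1+\sigma)$, and $r\le\mathbf 1$. The second inequality holds because $x_i$ and $h_i$ each have a coordinate equal to 1. Multiplying it by $s_i$ and summing gives the third. ∎

## 3. Proof of Theorem 1(a)

Use the subsidy rule with
$$k=d,\qquad\text{the }\ell_1\text{ norm},\qquad\theta^*=\mu,\qquad\gamma=pD,\qquad\varepsilon_0=\alpha .$$
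The small cap cancels the factor $1/p$ in Lemma 2, but it makes capped rounds possible. We control them by using only witnesses that are central for a suitable measure.

### 3.1 Simultaneous optimism

Let $\rho$ be a log-concave probability density on a convex body in $\mathbb R^d$. A point is *central* if every closed halfspace containing it has $\rho$-mass at least $1/4$. Let $\mathcal F$ be the set of affine functions $f$ with
$$\mathbb E_\rho e^f\le1,\qquad\mathbb E_\rho|f|\le\tfrac18 .$$
This set is convex and contains 0.

**Lemma 3.** *There is an absolute constant $C_1\ge16$ such that every non-central point $\theta$ has $C_1f(\theta)\ge1$ for some $f\in\mathcal F$.*

*Proof.* We use standard facts from [14, §5]. Linear images of log-concave laws are log-concave. A real log-concave variable $X$ with mean 0 and variance 1 has density at most 1, and satisfies $\Pr(X\ge0)\ge1/e$ and $\Pr(|X|>t)\le e^{1-t}$. The tail bound gives an absolute $C_0\ge1$ with $\mathbb Ee^{\xi X}\le e^{C_0\xi^2}$ for $0\le\xi\le\frac12$.

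Since $\theta$ is not central, there is an affine function $\ell$, with mean 0 and variance 1 under $\rho$, such that $\rho(\ell\ge\ell(\theta))<1/4$. As $\rho(\ell\ge0.1)\ge1/e-0.1>1/4$, we have $\ell(\theta)\ge0.1$. Put $\xi=1/(20C_0)$ and
$$f=\xi\ell-C_0\xi^2=\xi\big(\ell-\tfrac1{20}\big).$$
Then $f\in\mathcal F$ and $f(\theta)\ge\xi/20$. Take $C_1=20/\xi$. ∎

Let $Q$ be the set of priors in $K$ whose entries are all at least $p$. It is compact and convex, and it contains $\mu$. A plan is *admissible* if, for each $i$, the action $a_i$ is a best response to $x_i$ under some central prior $\hat\mu_i\in Q$. These priors may differ from signal to signal.

**Lemma 4.** *There are an admissible plan, with payoff vector $r$, and an $f\in\mathcal F$ such that*
$$\mathrm{OPT}(\theta)\le\langle\theta,r\rangle+C_1f(\theta)+1/T\qquad\text{for every }\theta\in Q.$$

*Proof.* The payoff vectors of admissible plans form a convex set, because plans can be scaled and concatenated. Consider
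$$\Psi(\theta;r,f)=\langle\theta,r\rangle+C_1f(\theta)-\mathrm{OPT}(\theta).$$
It is affine in $(r,f)$. It is convex and continuous in $\theta$, because $\mathrm{OPT}$ is concave and continuous.

For each $\theta\in Q$, some $(r,f)$ makes $\Psi\ge0$. If $\theta$ is central, take its optimal scheme and $f=0$. Otherwise take the empty plan and the function from Lemma 3. Since $Q$ is compact and convex, the minimax theorem [15] gives
$$\sup_{r,f}\min_{\theta\in Q}\Psi=\min_{\theta\in Q}\sup_{r,f}\Psi\ge0.\qquad\blacksquare$$

### 3.2 The algorithm

Start with $F_1=0$. In round $t$:

1. Let $\rho_t$ be the density proportional to $e^{F_t}$ on the current $K_0$. Apply Lemma 4 to $\rho_t$ and the current game. This gives a plan and a function $f_t$.
2. For each $i$, let $q$ be a belief at which $a_i$ wins by at least $D$. Let $h_i$ be the direction proportional to the coordinatewise quotient $q/\hat\mu_i$. Form the proposal
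$$c_b=x_i\circ(v_{a_i}-v_b),\qquad g_b=h_i\circ(v_{a_i}-v_b)\qquad(b\ne a_i).$$
It has witness $\hat\mu_i$, since $g_b(\hat\mu_i)\ge D/\|q/\hat\mu_i\|_\infty\ge pD$. Compute $s_i$ by the rule.
3. Play the subsidized scheme. If signal $i$ is realized, update the sets $K_j$ for that proposal only. Action $a_i$ is an acceptance, and an action $b\ne a_i$ is a rejection naming $b$.
4. Set $F_{t+1}=F_t+f_t$.

Each $F_t$ is affine, so each $\rho_t$ is log-concave.

### 3.3 Analysis

Let $N$ be the number of capped rounds. We claim that on every history
$$F_{T+1}(\mu)+N/8\le4d\Lambda.\tag{3}$$
Let $W_t=\int_{K_0}e^{F_t}$, with $K_0$ taken at the start of round $t$. Since $f_t\in\mathcal F$, we have $W_{t+1}\le W_t$.

In a capped round, the witness satisfies $c_b^s(\hat\mu_i)\ge\gamma\alpha>\delta_0$. The update therefore deletes from $K_0$ a closed halfspace $H$ containing the central point $\hat\mu_i$. Since
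$$\mathbb E_{\rho_t}[e^{f_t}1_H]\ge\rho_t(H)-\mathbb E_{\rho_t}|f_t|\ge\tfrac18,$$
such a round has $W_{t+1}\le\frac78W_t$.

On the other hand, Lemma 1(1) and Jensen's inequality give
$$W_{T+1}\ge\operatorname{vol}\big(\tfrac{\delta_0}2B\big)\,e^{F_{T+1}(\mu)}.$$
As $W_1=\operatorname{vol}(2B)$, inequality (3) follows from (1).

By Lemmas 4 and 2, the conditional expected regret in round $t$ is at most
$$C_1f_t(\mu)+\frac1T+\frac2p\,\mathbb ES_t+\Pr(\text{rejection}).$$
By Lemma 1 and (2), $\sum_tS_t\le\alpha(35d\Lambda+1+N)$, and there are at most $N+6d\Lambda+7dJ$ rejections. Also $2\alpha/p\le1$. Using $C_1\ge16$ and (3),
$$\mathrm{Reg}_T\le2+41d\Lambda+7dJ+\mathbb E[C_1F_{T+1}(\mu)+2N]\le7dJ+(41+4C_1)d\Lambda+2.$$
Finally, $\Lambda=O(\log\frac1{pD})$ because $2\le d\le1/p$. ∎

## 4. Lower bounds

Fix any deterministic tie-breaking rule. The sender may observe states and use any number of signals. Write $\mathrm{reg}_t\ge0$ for $\mathrm{OPT}$ minus the expected payoff of the scheme used in round $t$.

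Both constructions use a random parameter
$$z\in Z=[1/m,\,1.2/m]^m.$$
For a signal $x$, put $M=M_z(x)=x_0+\sum_{l=1}^mz_lx_l$. Let $I_t$ be the mutual information, in nats, between $z$ and the history of the first $t$ rounds. The history includes the states and all auxiliary randomness.

### 4.1 The term $d\log\log T$

Let $m=d-1$. States and actions are both indexed by $0,1,\dots,m$. The prior is proportional to $(1,z_1,\dots,z_m)$, so its entries are at least $1/(3d)$. With $e_i$ the unit vectors, set
$$v_0=\tfrac23\mathbf 1,\qquad u_0=0,\qquad v_i=e_i,\qquad u_i=\mathbf 1\quad(i\ge1).$$
All actions are $\frac13$-inducible.

**Proposition 5.** *Let $z$ be uniform on a subset of $Z$ of relative volume $\kappa^m>0$. If $T\ge\max\{e^d,T_0(\kappa)\}$, every algorithm has average regret at least $\frac m{54}\ln\ln T$. If $\kappa=1$, then also $\mathbb E\,\mathrm{reg}_1\ge1/500$.*

*Proof.* **Step 1: each response reveals one bit.** Action $i\ge1$ is a best response exactly when $z_ix_i\ge\frac23M$. This forces $x_i$ to be the unique largest of $x_1,\dots,x_m$. So we may define $\iota(x)=i$ if $i\ge1$ is a best response to $x$ for some $z\in Z$, and $\iota(x)=0$ if there is no such $i$. The response to $x$ is always $\iota(x)$ or 0. Call it a *surprise* if it differs from $\iota(x)$.

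**Step 2: low regret requires few surprises and an accurate estimate.** Let $Y^i$ be the sum of the signals answered by $i$. Obedience gives $Y_0^i\le z_i/2$. The payoff is
$$\Pr(\text{state}\ne0,\ \text{action}\ne0)+\mu_0\sum_{i\ge1}Y_0^i .$$
The signals $e_i+\frac{z_i}2e_0$ maximize both terms when ties favor the sender. Hence
$$\mathrm{reg}_t=\Pr(\text{state}\ne0,\ \text{action}=0)+\mu_0\sum_{i\ge1}\big|z_i/2-Y_0^i\big|.$$
If $\iota(x)\ne0$, the posterior probability of state $\iota(x)$ is at least $(2/3)/1.2^2>1/3$ for every $z\in Z$. Therefore $\Pr(\text{surprise})\le3\,\mathrm{reg}_t$.

Define $\hat z_i=2\sum_{x:\iota(x)=i}x_0$, which depends only on the scheme. We have $\mu_0\sum_i|\hat z_i/2-Y_0^i|\le\Pr(\text{surprise})$ and $\mu_0\ge1/2.2$. Thus
$$\|\hat z-z\|_1\le18\,\mathrm{reg}_t .$$

The differential entropy of $z$ is $m\ln(0.2\kappa/m)$. A random vector in $\mathbb R^m$ with expected $\ell_1$ norm at most $y$ has differential entropy at most $m\ln(2ey/m)$. Applying this to $z-\hat z$ gives
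$$I_{t-1}\ge m\ln\frac\kappa{500\,\mathbb E\,\mathrm{reg}_t}.\tag{4}$$
Taking $t=1$ proves the last assertion of the proposition.

Let $R$ be the larger of 1 and the average total regret. For each $t\le T$, some round up to $t$ has expected regret at most $R/t$. So
$$I_t\ge m\ln\frac{\kappa t}{500R}.\tag{5}$$

**Step 3: the states supply only half of this information.** Divide $Z$ into $\lceil\sqrt t\rceil^m$ equal cubes. Two priors from the same cube have likelihood ratios within $1\pm1/\sqrt t$, so their KL divergence is at most $1/t$. Hence the first $t$ states carry at most $m\ln(2\sqrt t)+1$ nats about $z$.

Given the states and the auxiliary randomness, the history is determined by the surprise bits. Let $\varphi_\tau$ be the overall probability of a surprise in round $\tau$. A bit with mean $\varphi$ has entropy at most $\varphi\ln(1/y)+y$ for every $y>0$. Taking $y=\tau^{-2}$, we obtain
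$$I_t\le m\ln(2\sqrt t)+3+2\Sigma(t),\qquad\text{where }\ \Sigma(t)=\sum_{\tau\le\min\{t,T\}}\varphi_\tau\ln\tau.\tag{6}$$

**Step 4: counting surprises.** By (5) and (6), $2\Sigma(t)\ge m\ln\big(\kappa\sqrt t/(10^5R)\big)$ for integers $t\le T$. Put $t_0=\lceil(10^5R/\kappa)^4\rceil$. Then $\Sigma(t)\ge\frac m9\ln t$ for all real $t\in[t_0,T]$. It follows that
$$3R\ge\sum_{\tau=2}^T\varphi_\tau=\int_2^\infty\frac{\Sigma(t)}{t\ln^2t}\,dt\ge\frac m9(\ln\ln T-\ln\ln t_0).$$

Suppose $R\le m\ln\ln T$. Since $T\ge e^d$, we have $R\le(\ln T)^2$. So $\ln\ln t_0\le\frac12\ln\ln T$ once $T\ge T_0(\kappa)$. In all cases, therefore, $R\ge\frac m{54}\ln\ln T$. For $T_0(\kappa)$ large enough this exceeds 1, so $R$ is the average regret. ∎

**Proof of Theorem 1(c).** Suppose the claim fails on a set of $z$ of positive measure. Then, for some $T_1$, the set of $z$ with $\mathrm{Reg}_T<\frac m{54}\ln\ln T$ for all $T\ge T_1$ has positive measure. This contradicts Proposition 5 applied to that set. ∎

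### 4.2 The term $d\log(1/(pD))$

**Proposition 6.** *There is an absolute $c_0>0$ such that, in the range of Theorem 1, $pD\le c_0$ implies $\mathcal R=\Omega(\min\{T,d\log\frac1{pD}\})$.*

*Proof.* Let $m=d-2$. The states are $0,1,\dots,m,*$. The prior is proportional to $(1,z,3p)$, with $z$ uniform on $Z$. The normalizing constant lies in $[2,3]$, so every state has probability at least $p$.

The actions are $0$, and $i$ and $i'$ for $1\le i\le m$. Set
$$v_0=\tfrac23(\mathbf 1-e_*),\qquad v_i=e_i,\qquad v_{i'}=\tfrac12(v_0+v_i)+2De_*,\qquad u_{i'}=e_0,\qquad u_0=u_i=0.$$
The beliefs $e_0$, $e_i$ and $\frac16e_0+\frac13e_i+\frac12e_*$ show that $0$, $i$ and $i'$ are $D$-inducible. The signals $e_i+\frac{z_i}2e_0$ show that $\mathrm{OPT}\ge1/6$.

Put $w=\sqrt{6pD}$ and $L=\ln\frac1{6000w}$. Choose $c_0$ so small that $L\ge\max\{300,\frac14\ln\frac1{pD}\}$.

**Step 1: each round gives bounded information.** Call $x$ *heavy* if $wx_*>x_0+\frac1m\sum_{l=1}^mx_l$, and *light* otherwise. This does not depend on $z$. Heavy signals have total probability at most $w+1/d\le2/\sqrt d$, and contribute at most $w$ to the payoff.

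Write $\ell_i=z_ix_i-\frac23M$. Using the unnormalized prior, the receiver's utility from $i'$ is the average of those from $0$ and $i$, plus $w^2x_*$. For a light signal, $w^2x_*\le wM$. So $i'$ can be a best response only if $|\ell_i|\le2wM$.

If $i$ or $i'$ is a best response to a light signal, then $z_ix_i\ge0.6M>0$. Hence $x_i$ is the unique largest of $x_1,\dots,x_m$. A light signal therefore has at most three possible responses, while a heavy signal has at most $2d$. Any two of our priors have KL divergence at most 1. Thus
$$I_t\le t\Big(1+\ln3+\frac{2\ln(2d)}{\sqrt d}\Big)\le6t.$$

**Step 2: a good payoff requires many hits.** Say that $x$ *hits* $i$ if $x_0\ge M/50>0$ and $|\ell_i|\le2wM$. Such a signal has $x_0\le z_ix_i$, so it earns at most $x_i/m$. Signals with $x_0<M/50$ earn at most $1/50$ in total.

For each $i$, use fresh randomness to draw a signal $x^{(i)}$ from the scheme of round $t$ as if the state were $i$. Let $G$ be the number of $i$ such that $x^{(i)}$ hits $i$. The expected payoff in round $t$ is then at most
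$$w+\frac1{50}+\frac{\mathbb EG}m.\tag{7}$$

**Step 3: many hits require much information.** Fix the signals $x^{(i)}$ and a nonempty set $U\subseteq\{1,\dots,m\}$. Suppose $z$ and $z'$ agree outside $U$, and that $x^{(i)}$ hits $i$ under both, for every $i\in U$. Choose $i\in U$ maximizing $\Delta=|z_i'/z_i-1|$. With $x=x^{(i)}$ and $M=M_z(x)$,
$$5wM\ge|\ell_i(z')-\ell_i(z)|\ge\Delta\Big(\tfrac13z_ix_i-\tfrac23\sum_{l\ne i}z_lx_l\Big)=\Delta\big(\ell_i(z)+\tfrac23x_0\big)\ge\frac{\Delta M}{100}.$$
So $\Delta\le500w$, and each coordinate in $U$ is confined to a fraction $6000w=e^{-L}$ of its range.

For $z$ independent of the signals, all of $U$ is therefore hit with probability at most $e^{-L|U|}$. Summing over all subsets $U$ gives $\mathbb Ee^{LG}\le2^m$ under independence. The Donsker–Varadhan inequality and data processing now give, under the true joint law,
$$L\,\mathbb EG\le I_{t-1}+m\ln2\le6t+m.$$

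For $t\le mL/300$, expression (7) is thus at most $1/12$. Each such round has expected regret at least $1/12$. ∎

**Completion of Theorem 1.** Part (a) and the trivial bound $T$ give the upper bound. For the lower bound, note that $1/(pD)\ge d$.

- If $\ln T\ge1/(pD)$ and $T\ge T_0(1)$, use Proposition 5.
- If $\ln T<1/(pD)$ and $pD\le c_0$, use Proposition 6.
- Otherwise $T$, $d$ and $1/(pD)$ are bounded by absolute constants, and the bound $\mathbb E\,\mathrm{reg}_1\ge1/500$ suffices.

This also proves part (b). ∎

## 5. Proof of Theorem 2

In this section, $O(\cdot)$ hides constants depending only on $n,d,p,D,\beta$.

### 5.1 Parameters and delays

Fix an action $a_0$ and put $\theta_a^*=\nu\circ(v_a-v_{a_0})$. Then $\theta^*$ lies in a known linear space of dimension $(n-1)d$, or of dimension at most $d$ if $v$ is known. On this space use the norm $\|\theta\|=\max_{a,b}\|\theta_a-\theta_b\|_1$, so that $\|\theta^*\|\le1$. Write
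$$\Delta_{ab}(\theta,x)=\langle\theta_a-\theta_b,x\rangle .$$
For $x\in[0,1]^d$, this functional of $\theta$ has dual norm at most 1.

The sender announces her estimates of $\mu$, so the receiver can always compute the internal state of her algorithm. We use the following principle, as in [11].

**Delay principle.** Suppose the receiver takes action $a$ on a signal proportional to $x\in[0,1]^d$, and that the next $\tau$ schemes do not depend on this action. Then
$$\Delta_{ab}(\theta^*,x)\ge-\beta^\tau/(1-\beta)\qquad\text{for all }b.$$
If the action is never used, it is an exact best response.

Indeed, if $\Delta_{ab}<0$, then switching to $b$ gains $-\Delta_{ab}/\langle\nu,x\rangle\ge-\Delta_{ab}$ at once. The receiver can obtain the same payoffs as before for the next $\tau$ rounds. He loses at most $\beta^\tau/(1-\beta)$ afterwards, and nothing if the action is never used. Since $\nu$ has full support, this applies at every history that occurs with positive probability.

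### 5.2 Finding anchors

Let $\mathcal N$ be a finite $(pD/2)$-net of the set of directions in the $\ell_\infty$ norm. Put $\gamma=pD/(4|\mathcal N|)$. For each $x\in\mathcal N$, play $\{x,\mathbf 1-x\}$ until $x$ is drawn, and record the response. Then wait, ignoring all actions, until the delay principle makes every recorded response accurate to within $\gamma$. This takes $O(1)$ rounds in expectation.

A $D$-dominated action is never recorded, since at every direction it loses to some action by at least $pD$. A $D$-inducible action $a$ wins by $pD$ at some direction, and hence by $pD/2$ at some net point. It must be recorded there.

Sum all the net points at which $a$ was recorded. At this sum, $\Delta_{ab}\ge pD/2-|\mathcal N|\gamma=pD/4$ for every $b\ne a$. Rescaling the sum to a direction $h_a$ gives
$$\Delta_{ab}(\theta^*,h_a)\ge\gamma\qquad\text{for every inducible }a\text{ and every }b\ne a.\tag{8}$$
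Let $\Theta$ be the set of $\theta$ satisfying the inequalities (8). It is known to the sender and contains $\theta^*$.

### 5.3 The algorithm

Use the subsidy rule with this $\gamma$ and the cap $\varepsilon_0=1$. Phase $J=1,2,\dots$ uses depth $J$. It has $T_J=\lceil\eta_J^{-7/2}\rceil$ *active* rounds, interspersed with pauses. Let $\hat\mu_J$ be the empirical distribution of the first $T_{J-1}$ states, with $\hat\mu_1$ an arbitrary prior. If $\mu$ is known, put $\hat\mu_J=\mu$.

**Planning.** Choose $\hat\theta\in K\cap\Theta$ and a plan to maximize $\langle\hat\mu_J,r\rangle$. The plan must use only inducible actions, each at most once, and each recommendation must be a best response under $\hat\theta$. For each signal form the proposal
$$c_b=\Delta_{a_ib}(\cdot,x_i),\qquad g_b=\Delta_{a_ib}(\cdot,h_{a_i})\qquad(b\ne a_i),$$
and compute its subsidy. Mark every signal *open*. Planning is done at the start of each phase and after each update of the sets $K_j$.

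**Active rounds.** Play the subsidized scheme. If the realized signal is not open, ignore the response forever. If it is open, *pause*: play a fallback scheme for $\tau_J$ rounds, ignoring the responses in those rounds. Here $\tau_J$ is the least integer with $\beta^{\tau_J}/(1-\beta)\le\delta_J/2$. Then read the stored response.

- If it accepts the floor subsidy, mark the signal *closed* and double its subsidy. Do not update the sets $K_j$.
- Otherwise, update the sets $K_j$ and plan again.

**Fallbacks.** Let $q_t$ be the total weight $\sum\lambda_i$ of the open signals in active round $t$. The fallback for phase $J+1$ is the scheme from the active round of phase $J$ with the least $q_t$. The fallback for phase 1 is arbitrary.

By the delay principle, every response that is read satisfies the guarantees of §2.1. By (8), no round is capped. Hence every update is a productive round.

Closed signals are always obeyed. To see this, let $s=\varepsilon_{J+1}$. The signal with subsidy $2s$ is proportional to a mixture of the accepted vector and its anchor, with weight at least $s$ on the anchor. Its advantage over every other action is at least $\gamma s-\delta_J/2>0$. The response to it is never used, so that response is an exact best response.

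### 5.4 Regret in one round

Let $P$ be the polytope of vectors $\sum_aY_a\circ u_a$, where $Y_a\ge0$, $\sum_aY_a\le\mathbf 1$, and $\Delta_{ab}(\theta^*,Y_a)\ge0$ for all $a,b$. Then $\mathrm{OPT}=\max_P\langle\mu,\cdot\rangle$. Since $\theta^*\in K\cap\Theta$, every plan of phase $J$ satisfies
$$\langle\hat\mu_J,r\rangle\ge\max_P\langle\hat\mu_J,\cdot\rangle.\tag{9}$$

Let $\Gamma$ be the least positive value of $\mathrm{OPT}-\langle\mu,r'\rangle$ over the vertices $r'$ of $P$. Put $\Gamma=1$ if there is none. Call $\hat\mu$ *good* if $\|\hat\mu-\mu\|_1\le\min\{p,\Gamma/2\}$. A good estimate satisfies $\hat\mu\le2\mu$ and
$$\mathrm{OPT}-\langle\mu,r'\rangle\le2\Big(\max_P\langle\hat\mu,\cdot\rangle-\langle\hat\mu,r'\rangle\Big)\qquad\text{for all }r'\in P.\tag{10}$$
Both sides are affine in $r'$, so it suffices to check vertices. At an optimal vertex the left side is zero. At any other vertex it is at least $\Gamma$, and replacing $\mu$ by $\hat\mu$ reduces the gap by at most $\Gamma/2$.

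Consider a round, active or paused, that uses a plan from phase $J$ with $\hat\mu_J$ good. Let $o_i$ be the probability that signal $i$ is obeyed, and put $\tilde r=\sum_io_iy_i\circ u_{a_i}$. The expected payoff is at least $\langle\mu,\tilde r\rangle$.

The vectors $o_iy_i$ violate obedience by at most $\delta_J/2$. Mix this family with the family $(h_a/n)_a$, giving the latter weight $\xi=\min\{1,n\delta_J/\gamma\}$. The mixture is exactly obedient. Thus $\tilde r$ is within $\xi$ of $P$ in the $\ell_\infty$ norm. By (9), (10) and Lemma 2, the regret of the round is at most
$$2\langle\hat\mu_J,r-\tilde r\rangle+3\xi\le\frac{4\sigma}{1+\sigma}+4\Pr(\text{disobedience})+O(\delta_J).\tag{11}$$

### 5.5 Summing the regret

Write $L_J=\ln(1/\eta_J)$. Recall that $\eta_{J+1}=\eta_J^2$ and $\delta_J\le\varepsilon_{J+1}=\eta_J^4$. A phase $J\ge2$ starts by time $T$ only if $T\ge T_{J-1}\ge2^{2^J}$, that is, only if $J\le\log_2\log_2T$.

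**Active rounds with good estimates.** Every disobedience in an active round, except possibly the last, becomes a productive rejection. By Lemma 1 there are at most $7k\log_2\log_2T+O(1)$ of them. The realized subsidies total at most
$$35k\Lambda+1+\sum_J2T_J\varepsilon_{J+1}=O(1).$$
Also $\sum_JT_J\delta_J=O(1)$. By (11) and Lemma 2, these rounds contribute at most $28k\log_2\log_2T+O(1)$.

**Paused rounds with good estimates.** Each plan causes at most $n$ pauses. By Lemma 1(4), phase $J$ has $O(L_J/\eta_J)$ pauses. Since $\tau_J=O(L_J)$, it has $O(L_J^2/\eta_J)$ paused rounds.

By Lemma 2, an active round triggers a pause with probability at least $pq_t/(1+d)$. So the expected sum of the $q_t$ over phase $J$ is $O(L_J/\eta_J)$. Let $q_J^*$ be their minimum if the phase is completed, and 0 otherwise. Then
$$\mathbb Eq_J^*=O\big(L_J/(\eta_JT_J)\big)=O(L_J\eta_J^{5/2}).$$

The fallback of phase $J+1$ has $\sigma\le q_J^*+2d\varepsilon_{J+1}$, and it is disobeyed with probability at most $q_J^*$. By (11), the paused rounds of phase $J+1$ contribute, on the event that $\hat\mu_J$ is good, expected regret
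$$O(L_J^2\eta_J^{-2})\cdot O(L_J\eta_J^{5/2})=O(L_J^3\eta_J^{1/2}).$$
This is summable in $J$. The pauses of phase 1 cost $O(1)$.

**Bad estimates.** The estimate $\hat\mu_J$ is used in the active rounds of phase $J$ and the paused rounds of phase $J+1$. For $J\ge2$, these are $O(T_J)=O(T_{J-1}^2)$ rounds. By Hoeffding's inequality, the estimate is bad with probability at most $2d\,e^{-cT_{J-1}}$, where $c>0$ depends on $d,p,\Gamma$. The total contribution is therefore bounded independently of $T$. It is zero when $\mu$ is known, and it is the only term that depends on $\Gamma$.

Adding these contributions to the cost of finding anchors proves the theorem. ∎

## 6. Scope

Theorem 1 is tight in all four parameters. By part (c), the leading term of Theorem 2 has optimal order when $v$ is known. We do not claim that the coefficient $nd$ is optimal when $v$ is unknown. The additive constant in Theorem 2 is exponential in $d$, and the theorem does not address the stronger dynamic benchmark of [3]. All results concern regret, and we make no claim about running time.
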